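# Quadratic Bounds on the Bondi Energy by a Reduced Flux of Curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study infinite outgoing null cones in vacuum spacetimes. We show that the Bondi energy of such a cone differs from the Hawking mass of its initial sphere by at most a constant times the flux of the curvature component $\beta$, plus the square of a norm of the initial data. No smallness is required, and nothing is assumed about $\alpha$ or $\underline\beta$. The constant depends on a bound for the expansion and on the fluxes of $\rho$ and $\sigma$. Our hypotheses follow from those of Alexakis and Shao, whose linear bound becomes a quadratic one. For small data in the Lorentz space $L^{2,1}$, the component $\beta$ alone suffices. Examples show that the weight, the quadratic order and the Lorentz index are optimal.

## 1. Introduction

Let $\mathcal N$ be an outgoing null cone in a four-dimensional vacuum spacetime, issuing from a sphere $\mathcal S$ and reaching null infinity. Alexakis and Shao [AS2] proved that the Bondi energy of $\mathcal N$ is within $O(\Gamma)$ of a Schwarzschild mass whenever five curvature components on $\mathcal N$, and the data on $\mathcal S$, are within $\Gamma\ll1$ of their Schwarzschild values. They asked whether some version of this result holds without assumptions on $\alpha$. We prove two such versions, and we improve the error from first to second order.

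The proof in [AS2] rests on [AS1], and through it on sharp trace estimates of the kind introduced by Klainerman and Rodnianski [KR]. We use those results only to compare our theorem with [AS2]. Estimates that avoid $\alpha$ were found by Luk and Rodnianski [LR] for the local evolution problem, at higher angular regularity. Penrose-type inequalities [Al, Ro, OA] bound the Bondi energy from below by an area, whereas our bounds are two-sided and involve curvature.

### 1.1. Main Quantities

Throughout, $\mathcal N\simeq[1,\infty)\times\mathbb S^2$ is smooth, $L$ is a geodesic generator, and $s$ is its affine parameter. We normalize so that $\mathcal S=\{s=1\}$ has area $4\pi$. The level spheres $\mathcal S_s$ have metrics $g_s$, area forms $dA$, Gauss curvatures $K$, and conjugate null normals $\underline L$, with $\mathbf g(L,\underline L)=-2$. As in [AS2],
$$\chi(X,Y)=\mathbf g(D_XL,Y),\qquad \underline\chi(X,Y)=\mathbf g(D_X\underline L,Y),\qquad \zeta(X)=\tfrac12\mathbf g(D_XL,\underline L).$$
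The null curvature components are $\alpha,\beta,\rho,\sigma,\underline\beta$, and $\mu=-\operatorname{div}\zeta-\rho+\frac12\hat\chi\cdot\hat{\underline\chi}$ is the mass aspect function. We write $\theta=\operatorname{tr}\chi$ and $\underline\theta=\operatorname{tr}\underline\chi$.

**Bondi energy.** A cut $\Sigma$ of $\mathcal N$ with area $4\pi R^2$ has Hawking mass
$$m_H(\Sigma)=\frac R2\Big(1+\frac1{16\pi}\int_\Sigma\theta\underline\theta\,dA\Big).$$
A sequence of cuts going to infinity is *asymptotically round* if their area-normalized metrics are $(1+o(1))$-bi-Lipschitz to the unit sphere and have Gauss curvatures tending to $1$ in $H^{-1}$. The Bondi energy $E$ is the limit of the Hawking masses along such a sequence. Boosting the limiting frame by a unit future timelike vector $(a_0,a)$ changes this limit to $a_0E+a\cdot P$. This defines the linear momentum $P$ and the Bondi mass $(E^2-|P|^2)^{1/2}$.

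**Flux and initial data.** Put $m=m_H(\mathcal S)$, so that $\theta\underline\theta$ has mean $-4(1-2m)$ on $\mathcal S$. Define
$$\mathcal F=\int_{\mathcal N}s^2|\beta|^2\,dA\,ds,\qquad \delta^2=\mathcal F+\mathcal I^2,$$
$$\mathcal I=\|\theta-2\|_{H^1(\mathcal S)}+\|\zeta\|_{L^2(\mathcal S)}+\|K-1\|_{H^{-1}(\mathcal S)}+\|\theta\underline\theta+4(1-2m)\|_{H^{-1}(\mathcal S)}.$$

**Distortion.** For a metric $\gamma$ on $\mathbb S^2$, let $\mathfrak d(\gamma)$ be the infimum of $\|u\|_{L^\infty}$ over all $u$ for which $e^{-2u}\gamma$ is a unit round metric.

### 1.2. The Results

The theorem of [AS2] fixes $0\le m_{\rm S}<\frac12$ and assumes that
$$\int_{\mathcal N}\Big(|s^2\alpha|^2+|s^2\beta|^2+|s(\rho+2m_{\rm S}s^{-3})|^2+|s\sigma|^2+|\underline\beta|^2\Big)\le\Gamma^2,\tag{1.1}$$
and that on $\mathcal S$,
$$\begin{aligned}\|\theta-2\|_{L^\infty}+\|\chi-g_1\|_{H^{1/2}}+\|\zeta\|_{H^{1/2}}&\le\Gamma,\\ \|\underline\chi+(1-2m_{\rm S})g_1\|_{B^0}+\|\nabla\theta\|_{B^0}+\|\mu-2m_{\rm S}\|_{B^0}&\le\Gamma.\end{aligned}\tag{1.2}$$
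Here $B^0=B^0_{2,1}\subset L^2$, and $\Gamma$ is small in terms of the geometry of $\mathcal S$. It produces asymptotically round cuts for which $|E-m_{\rm S}|\lesssim\Gamma$. Our main result is the following.

**Theorem 1.1.** *Let $\Lambda\ge1$. Assume that $\mathcal F<\infty$, that $|m|+\mathfrak d(g_1)\le\Lambda$, and that*
$$|s^2\theta-2s|\le\Lambda\quad\text{on }\mathcal N.\tag{1.3}$$
*Assume also one of the following:*

- **(A)** $\ \delta+\|\underline\chi\|_{L^2(\mathcal S)}+\|\mu\|_{L^2(\mathcal S)}+\int_{\mathcal N}s^2(\rho^2+\sigma^2)\le\Lambda$;
- **(B)** $\ \liminf_{s\to\infty}\mathfrak d(s^{-2}g_s)\le\Lambda$.

*Then $\mathcal N$ contains an asymptotically round sequence of cuts along which the Hawking masses converge, and*
$$|E-m_H(\mathcal S)|\le C(\mathcal F+\mathcal I^2),\qquad |P|\le C(\delta+\delta^2),\tag{1.4}$$
*where $C$ depends only on $\Lambda$.*

**Corollary 1.2.** *Under (1.1) and (1.2), the hypotheses of Theorem 1.1 hold and $\delta\lesssim\Gamma$. Moreover, the Bondi energy along the cuts constructed in [AS2] satisfies*
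$$|E-m_H(\mathcal S)|\lesssim\Gamma^2.$$

Since $|m_H(\mathcal S)-m_{\rm S}|\lesssim\Gamma$, this recovers the energy bound of [AS2] and identifies its first-order term.

*Remark.* Compared with (1.1), case (A) drops $\alpha$ and $\underline\beta$, lowers the weight on $|\beta|^2$ from $s^4$ to $s^2$, and needs no smallness. In case (B), $\beta$ is the only curvature component involved, and $C$ is independent of $\mathcal F$. If $\delta\ll m$, then (1.4) shows that the Bondi mass is $m+O(\delta^2/m)$.

*Remark.* The function $s^2\theta-2s$ is nonincreasing along the generators. Thus (1.3) amounts to an upper bound on $\mathcal S$ and a lower bound at infinity. In [AS1] it is deduced from (1.1) and (1.2) with the help of $\alpha$. We do not know whether it can be omitted from case (A) for small data.

*Remark.* We do not estimate the rate of energy loss, and our cuts become round in $H^{-1}$ rather than in $H^{-1/2}$. Nothing is lost in Corollary 1.2, which uses the cuts of [AS2].

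With slightly more integrability, no a priori condition is needed. Let $X=L^{2,1}$ be the Lorentz space, which contains every $L^p$ with $p>2$. Let $\|f\|_W=\|f\|_X+\|\nabla f\|_X$.

**Theorem 1.3.** *There are universal constants $\varepsilon_0,\Lambda_0>0$ with the following property. Suppose that $g_1=e^{2u_0}\mathring g$, with $\mathring g$ a unit round metric, and that*
$$\|u_0\|_{W(\mathcal S)}+\|\theta-2\|_{W(\mathcal S)}+\|\zeta\|_{X(\mathcal S)}+\Big(\int_1^\infty s^2\|\beta\|^2_{X(\mathcal S_s)}ds\Big)^{1/2}\le\varepsilon_0.$$
*Then (1.3) and (B) hold with $\Lambda=\Lambda_0$. Consequently (1.4) holds, with $C$ depending only on $|m|$.*

**Theorem 1.4.** *There are sequences of cones, all having the Minkowski data on $\mathcal S$ (so that $m=\mathcal I=0$), with each of the following behaviors.*

1. *Conditions (1.3) and (B) hold with a fixed $\Lambda$, $\mathcal F\to0$, and the Bondi masses are at least $c\mathcal F>0$.*
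2. *Conditions (1.3) and (B) hold with a fixed $\Lambda$, $\int_{\mathcal N}s^{2-a}|\beta|^2\to0$ for every $a>0$, and the Bondi masses are at least $c>0$.*
3. *For a given $q\in(1,2]$, the Bondi masses tend to infinity, although*
$$\sup_{\mathcal N}|s^2\theta-2s|+\int_{\mathcal N}s^4|\alpha|^2+\int_1^\infty s^4\|\beta\|^2_{L^{2,q}(\mathcal S_s)}ds\to0.$$

So the order and the weight in (1.4) are optimal, and so is the index $1$ in Theorem 1.3. Taking $q=2$ shows that the alternative "(A) or (B)" cannot be deleted, even if the flux of $\alpha$ is small.

### 1.3. Ideas of the Proof

We use the renormalization of [AS1] and, as in [AS2], change the geodesic foliation so as to uniformize the sphere at infinity. We compute the energy by integrating the transport equation for $\underline\theta$, as Chruściel and Paetz [CP] and Tafel [Ta] did for smooth asymptotics. The dependence of the limit on the foliation was found in that setting by Mars and Soria [MS].

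The main new step is that (1.3) makes the Codazzi and Raychaudhuri equations behave like a linear Volterra system with source $\beta$. Gronwall's inequality then replaces the sharp trace estimates, at any size of the data. The resulting metric at infinity lies only in $H^1\cap L^\infty$. This suffices to pass to the limit, but not to bound its conformal factor. The latter bound is the only place where $\rho$ and $\sigma$ enter.

## 2. Preliminaries

### 2.1. The Renormalized Setting

We identify the spheres $\mathcal S_s$ along the generators and set
$$t=1-s^{-1},\qquad \gamma_t=s^{-2}g_s,\qquad H=s^2g_s^{-1}\chi-s\,\mathrm{Id},\qquad Z=s\zeta,\qquad b=s^2\beta.$$
Thus $\operatorname{tr}H=s^2\theta-2s$. For renormalized quantities, norms and $\nabla$ refer to $\gamma_t$, whose area form is $dV_t$. The endomorphism $H$ also acts on one-forms. We have $\mathcal F=\int_0^1\!\int|b|^2dV_t\,dt$.

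The null structure equations [AS1, Sect. 4; KR] give
$$\partial_t\gamma=2\gamma H,\qquad \partial_t\operatorname{tr}H=-|H|^2,\tag{2.1}$$
$$(1-t)(\partial_tZ+HZ)=-b,\tag{2.2}$$
$$\mathcal C:=\operatorname{div}H-d\operatorname{tr}H=-b+Z+(1-t)(\operatorname{tr}H-H)Z.\tag{2.3}$$
Writing $dV_t=\phi^2dV_0$, we obtain
$$2\partial_t\phi=\phi\operatorname{tr}H,\qquad \partial_t^2\phi=-\tfrac12|\hat H|^2\phi.\tag{2.4}$$
In physical variables, for any geodesic foliation, we also have
$$K=\mu+\operatorname{div}\zeta-\tfrac14\theta\underline\theta,\qquad \partial_s(\underline\theta\,dA)=(-2K-2\operatorname{div}\zeta+2|\zeta|^2)\,dA.\tag{2.5}$$

We will use two elementary inequalities for $f\ge0$. The first is Hardy's inequality: $F(t)=\int_0^tf(t')(1-t')^{-1}dt'$ satisfies
$$\|F\|_{L^2_t}+\sup_t(1-t)^{1/2}F\le3\|f\|_{L^2_t}.\tag{2.6}$$
The second follows by differentiating its left side in $T$. For $T\le1$ and $\epsilon>0$,
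$$\Big(\int_0^Tf\Big)^2\le\epsilon\int_0^Tf^2+\epsilon^{-1}\int_0^T\!\!\int_0^tf^2\,dt'\,dt.\tag{2.7}$$

### 2.2. Curvature and Uniformization

Let $\mathring g$ be a unit round metric, with connection $\mathring\nabla$ and area form $d\mathring V$. Write another metric as $\gamma=\mathring g(B\cdot,B\cdot)$, with $B$ positive and symmetric. The bundle isometry $B$ carries the connection of $\gamma$ to one that differs from $\mathring\nabla$ by a one-form times a rotation. Hence
$$K_\gamma dV_\gamma=d\mathring V+d\omega[\gamma],\qquad \omega[\gamma]=\mathfrak a(\gamma)\mathring\nabla\gamma,$$
where $\mathfrak a$ is smooth and homogeneous of degree $-1$.

For a uniformly positive metric $\gamma\in H^1\cap L^\infty$, we therefore define the curvature $\mathcal K_\gamma\in H^{-1}$ by
$$\mathcal K_\gamma(h)=\int h\,d\mathring V-\int dh\wedge\omega[\gamma].$$
It is continuous under $H^1$ convergence of metrics with uniform two-sided bounds. By approximation, for $v\in H^1\cap L^\infty$,
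$$\mathcal K_{e^{-2v}\gamma}(h)=\mathcal K_\gamma(h)-\int\langle dv,dh\rangle_\gamma\,dV_\gamma.\tag{2.8}$$

The next lemma uses Hersch's normalization [He]. See [KS] for related estimates near the round metric.

**Lemma 2.1.** *If $\gamma$ is smooth and $\mathfrak d(\gamma)\le A$, then there is a smooth $u$ such that $e^{-2u}\gamma$ is a unit round metric and*
$$\|u\|_{L^\infty}\le C(A),\qquad \|u\|_{H^1}\le C(A)\|K_\gamma-1\|_{H^{-1}}.$$

*Proof.* Identify $\gamma$ with $e^{2u}$ times the standard metric of $\mathbb S^2\subset\mathbb R^3$, where $|u|\le A+1$. By Hersch's lemma, a Möbius transformation achieves $\int xe^{2u}=0$. This transformation lies in a compact set depending on $A$, since otherwise the transformed measures would concentrate at a point. So we still have $|u|\le C(A)$.

It remains to bound $\|u\|_{H^1}$ by the $H^{-1}$ norm of $F=-\Delta u+1-e^{2u}=(K_\gamma-1)e^{2u}$. Suppose instead that there are such functions $u_n$ with $\|F_n\|_{H^{-1}}<n^{-1}\|u_n\|_{H^1}$.

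Testing with $u_n$ shows that they are bounded in $H^1$. Any weak limit $u$ is a bounded solution of $-\Delta u+1=e^{2u}$, so $e^{-u}=a_0+a\cdot x$. The condition $\int xe^{2u}=0$ forces $a=0$, and hence $u=0$. In particular $u_n\to0$ in $L^4$.

Then $z_n=u_n/\|u_n\|_{H^1}$ satisfies $\Delta z_n+2z_n\to0$ in $H^{-1}$ and $\int xz_n\to0$. A subsequence converges in $H^1$ to a nonzero first spherical harmonic orthogonal to every $x^i$. This is impossible. ∎

### 2.3. Control of the Null Geometry

Until Section 5.3, we assume (1.3), $\mathcal F<\infty$ and $|m|+\mathfrak d(g_1)\le\Lambda$. Implicit constants depend on $\Lambda$. By Lemma 2.1 we may write $\gamma_0=e^{2u_0}\mathring g$, with $|u_0|\lesssim1$ and $\|u_0\|_{H^1}\lesssim\mathcal I$.

By (2.1) and (1.3), on every generator,
$$\int_0^1|H|^2dt\le2\Lambda.\tag{2.9}$$
Hence the $\gamma_t$ are uniformly equivalent to $\mathring g$, and they converge uniformly to a metric $\gamma_1$. Also, $\operatorname{tr}H$ converges pointwise to a bounded function $\operatorname{tr}H_1$. Define a function on $\mathbb S^2$ by
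$$\begin{aligned}G={}&\sup_t\big(|\gamma-\mathring g|+|\mathring\nabla\gamma|+|\operatorname{tr}H|+|d\operatorname{tr}H|+(1-t)|Z|\big)\\&+\|H\|_{L^2_t}+\|\nabla H\|_{L^2_t}+\|Z\|_{L^2_t}+\|b\|_{L^2_t}.\end{aligned}$$

**Proposition 2.2.** *We have $\|G\|_{L^2}\lesssim\delta$. As $t\to1$, both $\gamma_t\to\gamma_1$ and $\operatorname{tr}H\to\operatorname{tr}H_1$ in $H^1$, and the derivatives converge almost everywhere.*

*Proof.* By (2.2), (2.9) and Gronwall's inequality,
$$|Z|\lesssim|Z_0|+\int_0^t|b|(1-t')^{-1}dt'.$$
Therefore (2.6) and (2.3) give, on each generator,
$$\|Z\|_{L^2_t}+\sup_t(1-t)|Z|+\|\mathcal C\|_{L^2_t}\lesssim|Z_0|+\|b\|_{L^2_t}.\tag{2.10}$$
Differentiating (2.1) and using (2.9) again, we find
$$|\mathring\nabla\gamma|\lesssim|du_0|+\int_0^t|\nabla H|,\qquad |d\operatorname{tr}H|\lesssim|d\operatorname{tr}H_0|+\Big(\int_0^t|\nabla H|^2\Big)^{1/2}.\tag{2.11}$$

On each sphere we have the Bochner identity [CK, Sect. 2.2]
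$$\int\big(|\nabla\hat H|^2+2K_{\gamma_t}|\hat H|^2\big)dV_t=2\int|\operatorname{div}\hat H|^2dV_t.$$
Here $\operatorname{div}\hat H=\mathcal C+\frac12d\operatorname{tr}H$, and
$$\mathcal K_{\gamma_t}(|\hat H|^2)\ge\int|\hat H|^2d\mathring V-C\int|\mathring\nabla\gamma||\hat H||\nabla\hat H|\,d\mathring V.$$
It follows that
$$\int\big(|\nabla H|^2+|\hat H|^2\big)d\mathring V\lesssim\int\big(|\mathcal C|^2+|d\operatorname{tr}H|^2+|\mathring\nabla\gamma|^2|\hat H|^2\big)d\mathring V.\tag{2.12}$$

Let $Y(T)$ be the integral of the left side over $[0,T]$, which is finite for $T<1$. By (2.9), (2.11) and (2.7), on each generator,
$$\int_0^T|\mathring\nabla\gamma|^2|\hat H|^2dt\lesssim|du_0|^2+\epsilon\int_0^T|\nabla H|^2+\epsilon^{-1}\int_0^T\!\!\int_0^t|\nabla H|^2.$$
Integrating (2.12), and using (2.10) and (2.11) for the other terms, gives
$$Y(T)\le C\delta^2+C\epsilon Y(T)+C(1+\epsilon^{-1})\int_0^TY(t)\,dt.$$
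Choose $\epsilon=1/(2C)$. Gronwall's inequality then gives $Y(1)\lesssim\delta^2$.

Finally, (2.1) and (2.9) yield $|\operatorname{tr}H|\lesssim|\operatorname{tr}H_0|+\|\hat H\|_{L^2_t}$ and $|\gamma-\mathring g|\lesssim|u_0|+\|H\|_{L^2_t}$. This bounds every term of $G$. The $t$-derivatives of $\mathring\nabla\gamma$ and $d\operatorname{tr}H$ are integrable on almost every generator, so the last assertions follow by dominated convergence. ∎

### 2.4. Strategy of the Proof

Let $w=e^v$, with $v\in H^1\cap L^\infty(\mathbb S^2)$. Define
$$\hat g=w^{-2}\gamma_1,\qquad Z^w=Z+dv-tH\,dv,\qquad Q(w)=\int_0^1\!\!\int w|Z^w|^2dV_t\,dt,$$
$$16\pi\mathcal E(w)=\int_{\mathcal S}w\underline\theta\,dV_0+2Q(w)+\mathcal K_{\hat g}\big(w(2-\operatorname{tr}H_1)\big).\tag{2.13}$$
For smooth $w$ and $r>1$, consider the cut $\Sigma(w,r)=\{1+w(s-1)=r\}$ and the error
$$e(w,r)=\int_{\Sigma(w,r)}(1-t)|H|^2|dv|\,(G+|dv|)\,d\mathring V.$$
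The proof of Theorem 1.1 rests on three lemmas, proved in Sections 3, 4 and 5 respectively.

**Lemma 2.3.** *For each smooth $w>0$, we have $\liminf_{r\to\infty}e(w,r)=0$. Suppose that $v_j=\log w_j$ are smooth, uniformly bounded, and converge in $H^1$ to $v$. Suppose also that $r_j\to\infty$ and $e(w_j,r_j)\to0$. Then the curvatures $\mathcal K$ of the cuts $\Sigma_j=\Sigma(w_j,r_j)$ converge to $\mathcal K_{\hat g}$ in $H^{-1}$, and*
$$m_H(\Sigma_j)\to\big(\operatorname{Area}(\hat g)/4\pi\big)^{1/2}\mathcal E(w).$$

**Lemma 2.4.** *The functional $\mathcal E$ extends linearly to $H^1\cap L^\infty$. Let $t_j\to1$, and let $w_j$ be smooth with $|\log w_j|\lesssim1$ and $\|\log w_j\|_{H^1}\le\delta'$. Suppose that $\Phi_j$ is an isometry from $w_j^{-2}\gamma_{t_j}$ to the unit sphere in $\mathbb R^3$. Then, along a subsequence, $w_j\to w$ and $\Phi_j\to\Phi$ in $H^1$. Moreover $\mathcal K_{\hat g}=dV_{\hat g}$ and, with $\delta_*=\delta+\delta'$,*
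$$|\mathcal E(w)-m|\lesssim\delta_*^2,\qquad |\mathcal E(w\Phi)|\lesssim\delta_*+\delta_*^2.$$

**Lemma 2.5.** *Condition (A) implies (B), with $\Lambda$ replaced by $C(\Lambda)$.*

*Proof of Theorem 1.1.* By Lemma 2.5 we may assume (B). Choose $t_j\to1$ with $\mathfrak d(\gamma_{t_j})\le\Lambda+1$. We have
$$\Big|\mathcal K_{\gamma_t}(h)-\int h\,dV_t\Big|\lesssim\int G(|h|+|dh|)\,d\mathring V,$$
so $\|K_{\gamma_t}-1\|_{H^{-1}}\lesssim\delta$. Lemma 2.1 thus supplies functions $w_j$ as in Lemma 2.4, with $\delta'\lesssim\delta$. Pass to the subsequence given there, and choose $r_j\ge j$ with $e(w_j,r_j)\le1/j$.

The metric of $\Sigma_j$, divided by $r_j^2$, differs from the round metric $w_j^{-2}\gamma_{t_j}$ by $o(1)$ uniformly. Together with Lemma 2.3 and $\mathcal K_{\hat g}=dV_{\hat g}$, this shows that the $\Sigma_j$ are asymptotically round and that $E=\mathcal E(w)$.

A boost replaces $w_j$ by $w_j(a_0+a\cdot\Phi_j)$. By linearity, $P=\mathcal E(w\Phi)$. Lemma 2.4 now gives (1.4). ∎

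*Proof of Corollary 1.2.* We quote two facts, valid under (1.1) and (1.2).

- By [AS1, Thm. 5.1], restated as [AS2, Thm. 2.4], $|\operatorname{tr}H|\lesssim\Gamma$ and $\|\sup_t|H|\|_{L^4}\lesssim\Gamma$.
- By [AS2, Lemma 2.10 and Sect. 4.2], for each $y\in[0,1)$ there are smooth $u_y,v^y$ such that $e^{2(u_y+v^y)}\gamma_y$ is a unit round metric. They satisfy $\|u_y\|_{L^\infty\cap H^1}\lesssim(1-y)\Gamma$ and $\|v^y\|_{W^{1,\infty}}\lesssim\Gamma$, and $v^y$ converges in $H^1$ as $y\to1$. The cuts of [AS2] are $\Sigma(e^{-v^y},(1-y)^{-1})$.

These facts give (1.3), (B), and the bound on $\mathfrak d(g_1)$. Clearly $\mathcal F\le\Gamma^2$. By (1.2) and the first identity in (2.5), $|m-m_{\rm S}|+\mathcal I\lesssim\Gamma$.

On the cuts of [AS2], the $L^4$ bound gives $e\lesssim1-y$. Apply Lemma 2.3 to $e^{-v^y}$ and Lemma 2.4 to $e^{-u_y-v^y}$. These have the same limit $w$, so $E=\mathcal E(w)=m+O(\Gamma^2)$. ∎

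## 3. Convergence Estimates

This section proves Lemma 2.3. For fixed smooth $w$, we have $(1-t)\,dr/r\simeq dt$ along each generator. By (2.9),
$$\int_1^\infty e(w,r)\frac{dr}r\le C(w)\int(1+G)\,d\mathring V<\infty,$$
which proves the first assertion.

### 3.1. The Hawking Mass of a Cut

The function $r=1+w(s-1)$ is an affine parameter for $L'=L/w$, and $r=1$ on $\mathcal S$. We use primes for quantities in this foliation. Along its leaves,
$$ds=-(s-1)\,dv,\qquad dt=-t(1-t)\,dv.\tag{3.1}$$
The conjugate normal to a graph $s=f$ is $\underline L+2\nabla f+|df|^2L$, computed with $g_s$. Rescaling it by $w$, we find
$$\theta'=\theta/w,\qquad \zeta'=\zeta+\chi(\nabla f,\cdot)+dv=s^{-1}Z^w.$$
On $\mathcal S$ we have $\underline\theta'=w\underline\theta$.

Let $\Sigma_r=\Sigma(w,r)$, and let $h$ be constant along the generators. Integrating (2.5) gives
$$\int_{\Sigma_r}h\underline\theta'dA=\int_{\mathcal S}hw\underline\theta\,dA+2\int_1^r\Big[-\mathcal K_{\Sigma_{r'}}(h)+\int_{\Sigma_{r'}}\big(\langle\zeta',dh\rangle+h|\zeta'|^2\big)dA\Big]dr'.\tag{3.2}$$
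Let $Q_r=\int_1^r\int_{\Sigma_{r'}}|\zeta'|^2dA\,dr'$. This is the part of the integral $Q(w)$ that lies below $\Sigma_r$.

On $\Sigma_r$, write $\theta'=2/r+\tau/r^2$. With $\kappa=r/s=w+(1-w)(1-t)$, we compute
$$\tau=w^{-1}\big(2\kappa(1-w)+\kappa^2\operatorname{tr}H\big).\tag{3.3}$$
If $R$ is the area radius of $\Sigma_r$, then (3.2) with $h=1$ yields
$$m_H(\Sigma_r)=\frac R{16\pi r}\Big(8\pi+\int_{\mathcal S}w\underline\theta\,dA+2Q_r+\frac1{2r}\int_{\Sigma_r}\tau\underline\theta'dA\Big).\tag{3.4}$$

### 3.2. Passage to the Limit

Take $(w,r)=(w_j,r_j)$. It suffices to argue along subsequences. So we may assume that $v_j$ and $dv_j$ converge almost everywhere, and that the $|dv_j|$ are dominated by one $L^2$ function. Then $(R_j/r_j)^2\to\operatorname{Area}(\hat g)/4\pi$. By (2.9), $Z^{w_j}\to Z^w$ in $L^2_{t,x}$, so $Q_{r_j}\to Q(w)$.

For the last term of (3.4), use (3.2) with $h=\tau_j$. Since $\tau_j$ and $Q_{r_j}$ are bounded,
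$$\frac1{2r_j}\int_{\Sigma_j}\tau_j\underline\theta'dA=-\int\tau_j\,d\mathring V+\int d\tau_j\wedge\Xi_j+o(1),\tag{3.5}$$
where
$$\Xi_j=\frac1{r_j}\int_1^{r_j}(\Omega+*\zeta')\,dr'.$$
Here $\Omega$ is the form $\omega$ of the metric induced on the leaf. By (3.1) and the homogeneity of $\mathfrak a$,
$$\Omega=\mathfrak a(\gamma_t)\big(\mathring\nabla\gamma_t-2t\,\gamma_t\otimes dv_j-2t(1-t)\,\gamma_tH\otimes dv_j\big).\tag{3.6}$$

The first two terms of (3.6) are $O(G+|dv_j|)$. They converge almost everywhere to $\omega[\hat g]$ as $t\to1$ and $j\to\infty$, and hence so do their averages. Since $dt=s^{-2}ds$, the Cauchy–Schwarz inequality bounds the average of the remaining terms in $\Xi_j$ by
$$\frac C{r_j}\int_1^{Cr_j}\big(|H||dv_j|+|Z^{w_j}|\big)\frac{ds}s\lesssim r_j^{-1/2}(G+|dv_j|).$$
Thus $|\Xi_j|\lesssim G+|dv_j|$, and $\Xi_j\to\omega[\hat g]$ in $L^2$.

Next, $\tau_j$ converges boundedly almost everywhere to $\tau_\infty=2(1-w)+w\operatorname{tr}H_1$. Differentiate (3.3) along $\Sigma_j$, using (3.1) and $\partial_t\operatorname{tr}H=-|H|^2$. This gives
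$$d\tau_j=\xi_j+O\big((1-t)|H|^2|dv_j|\big),$$
where $\xi_j\to d\tau_\infty$ in $L^2$ by dominated convergence. The remainder contributes $O(e(w_j,r_j))$ to (3.5).

Therefore (3.5) tends to $-\mathcal K_{\hat g}(\tau_\infty)$. Since $\mathcal K_{\hat g}(2)=8\pi$, the bracket in (3.4) tends to $16\pi\mathcal E(w)$.

Finally, on $\Sigma_j$ itself, the squared $L^2$ norm of the last term in (3.6) is $O(e(w_j,r_j))$. So $\Omega|_{\Sigma_j}\to\omega[\hat g]$ in $L^2$, which gives the convergence of the curvatures. ∎

## 4. Construction of the Bondi Frame

This section proves Lemma 2.4.

### 4.1. Linearity

For a one-form $\xi$ independent of $t$, (2.1) and the Cayley–Hamilton identity give
$$\partial_t\big[(2t-t^2\operatorname{tr}H)|\xi|^2dV_t\big]=2|\xi-tH\xi|^2dV_t.$$
Integrate this with $\xi=w^{-1/2}dw$, and expand the last term of (2.13) by (2.8). The terms containing $|dw|^2/w$ cancel, leaving
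$$\begin{aligned}16\pi\mathcal E(w)={}&\int_{\mathcal S}w\underline\theta\,dV_0+2\int_0^1\!\!\int\big(w|Z|^2+2\langle Z,dw-tH\,dw\rangle\big)dV_t\,dt\\&+\mathcal K_{\gamma_1}\big(w(2-\operatorname{tr}H_1)\big)+\int\langle d\operatorname{tr}H_1,dw\rangle\,dV_1.\end{aligned}\tag{4.1}$$
The right side is linear in $w\in H^1\cap L^\infty$.

### 4.2. The Limiting Frame

Pass to a subsequence along which $v_j=\log w_j$ converges weakly in $H^1$ to $v$. By (2.8),
$$\int\langle dv_j,dh\rangle\,dV_{t_j}=\mathcal K_{\gamma_{t_j}}(h)-\int hw_j^{-2}dV_{t_j}.$$
By Proposition 2.2, the right side converges in $H^{-1}$, and the metrics converge uniformly. Taking $h=v_j-v$ shows that $v_j\to v$ strongly. In the limit we get $\mathcal K_{\hat g}=dV_{\hat g}$, so $\hat g$ has area $4\pi$.

The maps $\Phi_j$ are uniformly Lipschitz. In the metric $\hat g_j=w_j^{-2}\gamma_{t_j}$, they satisfy $\nabla^2\Phi_j=-\Phi_j\hat g_j$. Hence they are bounded in $H^2$, and a subsequence converges in $H^1$. The limit $\Phi$ is Lipschitz and satisfies $\int\Phi\,dV_{\hat g}=0$.

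### 4.3. The Bondi Energy

Let $\phi_1=\phi|_{t=1}$ and $\lambda=w/\phi_1$, so that $dV_{\hat g}=\lambda^{-2}dV_0$. Integrating (2.4) gives
$$\phi_1=\tfrac12\theta|_{\mathcal S}-\tfrac12\int_0^1(1-t)\phi|\hat H|^2dt,\qquad \phi_1(2-\operatorname{tr}H_1)=2+\int_0^1t\phi|\hat H|^2dt.\tag{4.2}$$
In particular $\theta\simeq1$ on $\mathcal S$. Since $\mathcal K_{\hat g}=dV_{\hat g}$, formula (2.13) becomes
$$16\pi\mathcal E(w)=\int\Big(w\underline\theta+\frac2\lambda\Big)dV_0+2Q(w)+\int\frac1\lambda\int_0^1t\phi|\hat H|^2dt\,dV_0.\tag{4.3}$$
The last two terms are $O(\delta_*^2)$, by Proposition 2.2 and (2.9).

We have $\lambda\simeq1$ and $\|\lambda-1\|_{L^2}\lesssim\delta_*$. Both $\hat g$ and $\gamma_0$ have area $4\pi$, so $\int(\lambda^{-2}-1)dV_0=0$. Taylor's formula then gives
$$\int\lambda^{\pm1}dV_0=4\pi+O(\delta_*^2).$$
On $\mathcal S$, put $k=2w/\theta$. Then $\|k-1\|_{H^1}\lesssim\delta_*$. By (4.2), $|k-\lambda|\lesssim\int_0^1|\hat H|^2dt$, so $\int k\,dV_0=4\pi+O(\delta_*^2)$ as well.

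The function $\nu=\theta\underline\theta+4(1-2m)$ has mean zero on $\mathcal S$, and $\|\nu\|_{H^{-1}}\le\mathcal I$. Thus
$$\int w\underline\theta\,dV_0=-2(1-2m)\int k\,dV_0+\frac12\int(k-1)\nu\,dV_0=-8\pi(1-2m)+O(\delta_*^2).$$
Substituting into (4.3) gives $\mathcal E(w)=m+O(\delta_*^2)$.

### 4.4. The Linear Momentum

Insert $f=w\Phi$ in (4.1). Here $\|f\|_{L^\infty}\lesssim1$ and $\|f\|_{H^1}\lesssim1+\delta_*$. Writing $\underline\theta=(\nu-4(1-2m))/\theta$ and using Proposition 2.2, we obtain
$$16\pi\mathcal E(f)=-2(1-2m)\int f\,dV_0+2\int f\,d\mathring V+O(\delta_*+\delta_*^2).$$
Both integrals differ from $\int\Phi\,dV_{\hat g}=0$ by $O(\delta_*)$. This completes the proof of Lemma 2.4. ∎

## 5. Bounds on the Distortion

### 5.1. Elliptic Estimates

The first lemma is Meyers' argument [Me], with a parameter. In $L^q_xL^2_t$, the norm in $t$ is taken first.

**Lemma 5.1.** *Let $A^{-1}\mathring g\le\gamma_t\le A\mathring g$ for $t\in[0,T]$. There is $q=q(A)>2$ such that smooth one-forms with $dZ=d\xi_1$ and $d{*_{\gamma_t}}Z=d\xi_2$ satisfy*
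$$\|Z\|_{L^q_xL^2_t}\le C(A)\|(\xi_1,\xi_2)\|_{L^q_xL^2_t}.$$
*For a single metric, the same estimate holds in $L^{2,1}$.*

*Proof.* Write $Z=\xi_1+d\psi$ and $*_{\gamma_t}=\mathring*\,a$, where $a$ is symmetric and $A^{-1}\le a\le A$. Let $\Pi$ be the $\mathring g$-orthogonal projection onto exact forms. Then $\Pi(a\,d\psi)=\Pi\xi$ for some $\xi$ with $|\xi|\lesssim|\xi_1|+|\xi_2|$. Equivalently,
$$d\psi=\Pi\big((1-a/A)\,d\psi\big)+\Pi\xi/A.$$
The multiplier $1-a/A$ has pointwise norm at most $1-A^{-2}$. The operator $\Pi$ is bounded on $L^q_xL^2_t$ for $1<q<\infty$, by the Calderón–Zygmund theorem. By interpolation, its norm tends to $1$ as $q\to2$. The first term can therefore be absorbed for $q$ near $2$, on either side. Real interpolation gives the estimate in $L^{2,1}$. ∎

We use two further classical facts.

- The space $W$ embeds in $L^\infty(\mathbb S^2)$ [St], and is therefore an algebra.
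- The $A$-quasiconformal self-maps of $\mathbb S^2$ that fix three given points are bounded in $W^{1,q_0}$ for some $q_0(A)>2$. This is Bojarski's theorem; see [AIM].

**Lemma 5.2.** *Suppose that $\gamma$ is smooth, that $A^{-1}\mathring g\le\gamma\le A\mathring g$, and that $K_\gamma dV_\gamma=d\mathring V+d\varpi$ with $\|\varpi\|_{L^{2,1}}\le A$. Then $\mathfrak d(\gamma)\le C(A)$.*

*Proof.* Let $\Phi$ be the conformal map from $\gamma$ to $\mathring g$ that fixes three given points, and write $\Phi^*\mathring g=e^{-2u}\gamma$. By Bojarski's theorem, $e^{-2u}$ is bounded in $L^{q_0/2}$. Hence
$$d{*_\gamma}du=(e^{-2u}-K_\gamma)\,dV_\gamma$$
is the differential of a one-form bounded in $L^{2,1}$. Lemma 5.1 bounds $du$ in $L^{2,1}$, and so bounds the oscillation of $u$. Since $\int e^{-2u}dV_\gamma=4\pi$, this bounds $u$. ∎

### 5.2. Proof of Lemma 2.5

Set $\underline H=s\,g_s^{-1}\underline\chi$ and $M=s^3\mu$. Let $\star$ denote any linear combination of contractions. The remaining structure equations [AS1, Sect. 4] take the form
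$$\partial_t\underline H=H\star\underline H-2\operatorname{sym}\nabla Z+2(1-t)Z\otimes Z+s^3\rho\,\mathrm{Id},\tag{5.1}$$
$$\phi^{-3}\partial_t(\phi^3M)=2\operatorname{div}(\hat HZ)+\langle Z,d\operatorname{tr}H\rangle+\big(1+\tfrac{1-t}2\operatorname{tr}H\big)|Z|^2-\tfrac14|\hat H|^2\operatorname{tr}\underline H,\tag{5.2}$$
$$\operatorname{div}Z=-M-s^3\rho+H\star\underline H,\qquad \operatorname{curl}Z=\pm s^3\sigma+H\star\underline H.\tag{5.3}$$
In (5.2), we have used (2.3) to eliminate $\beta$.

Take $q$ from Lemma 5.1, and define $p>1$ by $1/p=1/2+1/q$. On each generator, put
$$I_T=\int_0^T|Z|\,dt,\qquad z_T=\Big(\int_0^T|Z|^2dt\Big)^{1/2},$$
$$G_1=1+G+\|s^3\rho\|_{L^2_t}+\|s^3\sigma\|_{L^2_t}+|\underline H_0|+|M_0|.$$
Then $I_T\le z_T\le G$. By (A) and Proposition 2.2, $\|G_1\|_{L^2}\lesssim1$.

We write $F=[y]$ if $F=\mathring{\operatorname{div}}\,Y+f$ with $|Y|\lesssim y$ and $|f|\lesssim G_1y$ pointwise. This property is preserved under multiplication by a bounded tensor whose angular derivative is $O(G_1)$.

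*Step 1: the transport equations.* By (2.9), the propagator of $\partial_t\underline H=H\star\underline H$ and its inverse are bounded, and their angular derivatives are $O(G)$. Also $\int_0^T(1-t)|Z|^2\le GI_T$. Duhamel's formula for (5.1) therefore gives
$$\underline H_t=[1+I_t].\tag{5.4}$$

Now integrate (5.2). The first term contributes $[z_t]$, because $\int_0^t|H||Z|\lesssim z_t$. The next two contribute $O(Gz_t)$. For the last, use (5.4) together with
$$\int_0^1|\hat H|^2dt\lesssim1,\qquad \int_0^1\big|d|\hat H|^2\big|\,dt\lesssim G.$$
We obtain
$$M_t=[1+z_t].\tag{5.5}$$

*Step 2: the torsion.* By (5.4), $H\star\underline H=\mathring{\operatorname{div}}\,Y+f$ with
$$|Y|\lesssim|H|(1+I_t),\qquad |f|\lesssim(|\nabla H|+G_1|H|)(1+I_t).$$
Combine this with (5.3) and (5.5). Both $dZ$ and $d{*}Z$ then have the form $(\mathring{\operatorname{div}}\,Y+f)\,d\mathring V$, where on each generator
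$$\|Y\|_{L^2(0,T)}\lesssim y_T,\qquad \|f\|_{L^2(0,T)}\lesssim G_1y_T,\qquad y_T^2:=1+I_T^2+\int_0^Tz_t^2\,dt.$$

Here $f$ has mean zero. So $f\,d\mathring V$ is the differential of a one-form, given by an integral operator with kernel $O(\operatorname{dist}^{-1})$. By the inequalities of Minkowski and Hardy–Littlewood–Sobolev, this operator maps $L^p_xL^2_t$ to $L^q_xL^2_t$. Lemma 5.1 now gives
$$\|z_T\|_{L^q}\lesssim\|y_T\|_{L^q}+\|G_1y_T\|_{L^p}\lesssim\|y_T\|_{L^q}.$$
Apply (2.7) to $I_T^2$, and then Minkowski's inequality in $L^{q/2}$. After absorbing the $\epsilon$ term,
$$\|z_T\|_{L^q}^2\lesssim1+\int_0^T\|z_t\|_{L^q}^2dt.$$
Gronwall's inequality yields $\|z_1\|_{L^q}\lesssim1$.

*Step 3: the Gauss curvature.* By (2.2),
$$\partial_t\big((1-t)|Z|^2\big)\le2|b||Z|+4(1-t)|H||Z|^2.$$
On each generator, integrate this from a time in $[0,\frac12]$ at which $|Z|^2\le2z_1^2$. For $t\ge\frac12$ we get $(1-t)|Z|^2\lesssim Gz_1$. Hence $(1-t)Z$ is bounded in $L^{2p}\subset L^{2,1}$.

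By (2.5),
$$K_{\gamma_t}=(1-t)(M+\operatorname{div}Z)-\tfrac14\big(2+(1-t)\operatorname{tr}H\big)\operatorname{tr}\underline H.$$
So (5.4) and (5.5) give $K_{\gamma_t}dV_t=d\mathring V+d\varpi_t$, where $\varpi_t-(1-t){*}Z$ is bounded in $L^q$. Lemma 5.2 bounds $\mathfrak d(\gamma_t)$ for all $t\ge\frac12$. ∎

### 5.3. Proof of Theorem 1.3

We no longer assume (1.3). Constants are now universal, and the norms of $X$ and $W$ refer to $\mathring g$. Suppose that, for some $T<1$ and some small $\eta$,
$$\int_0^T\|H\|_W^2dt\le\eta^2.$$
Since $W$ is an algebra, (2.1) gives, on $[0,T]$,
$$\|\gamma_t-\mathring g\|_W\lesssim\varepsilon_0+\eta,\qquad \|\operatorname{tr}H\|_W\lesssim\varepsilon_0+\eta^2.\tag{5.6}$$
The $X$-norm of a one-form is invariant under constant rescaling of the metric, so $\|b\|_{L^2_tX}\lesssim\varepsilon_0$. By (2.2) and (2.6),
$$\|Z\|_{L^2_tX}+\sup_t(1-t)\|Z\|_X\lesssim\varepsilon_0.$$
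Then (2.3) gives $\|\mathcal C\|_{L^2_tX}\lesssim\varepsilon_0$.

On the round sphere, the divergence is elliptic and injective on traceless symmetric tensors. By $L^p$ theory and interpolation, it has a bounded left inverse from $X$ to $W$.

Lower an index of $\hat H$ with $\gamma_t$. The $\mathring g$-trace of this tensor has $W$-norm $O(\|\gamma_t-\mathring g\|_W\|\hat H\|_W)$. The difference between its two divergences obeys the same bound in $X$. By (5.6) these errors can be absorbed, so
$$\|\hat H\|_W\lesssim\|\operatorname{div}\hat H\|_X\lesssim\|\mathcal C\|_X+\|\operatorname{tr}H\|_W.$$
Therefore $\|H\|_{L^2([0,T];W)}\le C(\varepsilon_0+\eta^2)$. With $\eta=4C\varepsilon_0$ and $\varepsilon_0$ small, this improves the assumption. By continuity it holds for every $T<1$.

Now (5.6) gives (1.3) and bounds $\omega[\gamma_t]$ in $L^{2,1}$. Lemma 5.2 gives (B). ∎

## Appendix A. Proof of Theorem 1.4

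### A.1. The General Construction

Let $\Theta$ be a smooth traceless symmetric endomorphism field on $(\mathbb S^2,\mathring g)$, invariant under the antipodal map, with $\eta=\|\Theta\|_{L^\infty}$ small. Let $\psi(t)$ be smooth, with $\psi(0)=0$, with $\psi'$ compactly supported in $(0,1)$, and with $\int\psi'^2\lesssim1$. Define
$$\gamma_t=\phi^2\,\mathring g(e^{2\psi\Theta}\cdot,\cdot),\qquad \partial_t^2\phi=-\tfrac12\psi'^2|\Theta|^2\phi,\qquad \phi(0)=1,\quad \partial_t\phi(0)=0.$$
Then $\hat H=\psi'\Theta$, and (2.1) holds. Prescribe $\zeta=0$ and $\underline\chi=-\mathring g$ on $\mathcal S$.

Apply Luk's existence theorem [Lu] to compact portions of $\mathcal N$, with the incoming Minkowski cone from $\mathcal S$ as the second hypersurface. It realizes these data on a null boundary of a smooth vacuum spacetime. All our arguments use only the equations along $\mathcal N$, so they apply.

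The equation for $\phi$ gives
$$|\phi-1|+|\operatorname{tr}H|\lesssim\eta^2,\qquad |\mathcal C|\lesssim(1+|\psi'|)|\mathring\nabla\Theta|.$$
By (2.2) and (2.3), $U=\phi^2Z$ satisfies
$$(1-t)\partial_tU+U=\phi^2\mathcal C,\qquad U(0)=0.\tag{A.1}$$
Pairing with $U$ gives $\int_0^1|U|^2+\sup_t(1-t)|U|^2\lesssim|\mathring\nabla\Theta|^2$. Hence, by (2.3),
$$\mathcal F\lesssim\|\mathring\nabla\Theta\|_{L^2}^2.\tag{A.2}$$

In the frames below, $w$ is even and $\Phi$ is odd under the antipodal map. So $P=0$ by (4.1), and $E$ is the Bondi mass.

### A.2. Parts (1) and (2)

Take $\psi$ supported in $[1-2d,1-d]$, with $d\le\frac14$ and $\int\psi'^2=1$. For $t\ge1-d$ we have $\gamma_t=\phi^2\mathring g$. So (B) holds uniformly, and we may take $w=\phi_1$ and $\lambda=1$. By (4.2) and (4.3),
$$16\pi E=2Q(w)+\int\!\!\int_0^1\phi|\hat H|^2dt\,d\mathring V\gtrsim\|\Theta\|_{L^2}^2.$$
Scaling a fixed $\Theta\ne0$ to zero and using (A.2) proves (1).

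For (2), fix $\Theta$ and let $d\to0$. Since $\beta=0$ for $s<1/(2d)$,
$$\int_{\mathcal N}s^{2-a}|\beta|^2\le(2d)^a\mathcal F\to0.$$

### A.3. Part (3)

Fix $\psi$ with $\psi=0$ for $t\le\frac14$ and $\psi=1$ for $t\ge\frac12$. Use Mercator coordinates, in which $\mathring g=\cosh^{-2}y\,(dy^2+d\vartheta^2)$. Let $f_0\ge0$ be smooth and supported in $[1,2]$, with integral $\frac12$. For large $A$, set
$$\Theta=f(y)\operatorname{diag}(1,-1),\qquad f(y)=\frac AT f_0\Big(\frac{|y|}T\Big),\qquad T=A^k,$$
where $k(1-1/q)>1$. Then $\eta\to0$ as $A\to\infty$.

*The fluxes.* The tensor $\mathring\nabla\Theta$ is supported in $T\le|y|\le2T$, where it is $O(AT^{-1}\cosh y)$. There $\cosh y$ is comparable to the inverse of the distance to the nearest pole. Hence
$$\|\mathring\nabla\Theta\|_{L^{2,q}}\lesssim AT^{1/q-1}\to0.$$
For $t\ge\frac12$, the function $\phi$ is affine in $t$, and $\phi^2\mathcal C=\partial_t\phi\,d\phi-\phi\,d\partial_t\phi$ is independent of $t$. So $U$ is affine in $t$ there, by (A.1). It follows that, for all $t$,
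$$|s^3\beta|_{\gamma}=|\partial_tZ+HZ|\lesssim|\mathring\nabla\Theta|.$$
The equation $\nabla_L\hat\chi+\theta\hat\chi=-\alpha$ shows that $\alpha=O(\eta)$ and that $\alpha=0$ for $s\ge2$. Thus all three quantities in (3) tend to zero.

*The mass.* Put $Y=\int_0^ye^{2f}$. Then $w^{-2}\gamma_1=\cosh^{-2}Y\,(dY^2+d\vartheta^2)$ is round for
$$w=\phi_1e^{-f}\frac{\cosh Y}{\cosh y}.$$
We have $w=1$ for $|y|\le T$. For $|y|\ge2T$, we have $|Y|-|y|\in[A,2A]$, and so $w\ge e^A/2$. Everywhere, $w\lesssim e^{2A}$. Hence
$$\int w\,d\mathring V\le4\pi+Ce^{2A-2T}\lesssim1.$$
For $t\le\frac14$, we have $Z=0$, $H=0$ and $\gamma_t=\mathring g$. Therefore
$$Q(w)\ge\int|d\sqrt w|^2d\mathring V\ge\frac{2\pi}T\Big(\frac{e^{A/2}}{\sqrt2}-1\Big)^2\to\infty.$$
By (4.3), $16\pi E\ge2Q(w)-2\int w\,d\mathring V\to\infty$. ∎

## References

[AIM] K. Astala, T. Iwaniec, G. Martin, *Elliptic Partial Differential Equations and Quasiconformal Mappings in the Plane*, Princeton, 2009.

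[Al] S. Alexakis, *The Penrose inequality on perturbations of the Schwarzschild exterior*, arXiv:1506.06400.

[AS1] S. Alexakis, A. Shao, *On the geometry of null cones to infinity under curvature flux bounds*, Class. Quantum Grav. 31 (2014); arXiv:1303.1260.

[AS2] S. Alexakis, A. Shao, *Bounds on the Bondi energy by a flux of curvature*, J. Eur. Math. Soc. 18 (2016), 2045–2106; numbering as in arXiv:1308.4170.

[CK] D. Christodoulou, S. Klainerman, *The Global Nonlinear Stability of the Minkowski Space*, Princeton, 1993.

[CP] P. T. Chruściel, T.-T. Paetz, *The mass of light-cones*, Class. Quantum Grav. 31 (2014), 102001.

[He] J. Hersch, *Quatre propriétés isopérimétriques de membranes sphériques homogènes*, C. R. Acad. Sci. Paris 270 (1970).

[KR] S. Klainerman, I. Rodnianski, *Causal geometry of Einstein-vacuum spacetimes with finite curvature flux*, Invent. Math. 159 (2005).

[KS] S. Klainerman, J. Szeftel, *Effective results on uniformization and intrinsic GCM spheres in perturbations of Kerr*, Ann. PDE 8 (2022).

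[LR] J. Luk, I. Rodnianski, *Local propagation of impulsive gravitational waves*, Comm. Pure Appl. Math. 68 (2015).

[Lu] J. Luk, *On the local existence for the characteristic initial value problem in general relativity*, Int. Math. Res. Not. (2012).

[Me] N. G. Meyers, *An $L^p$-estimate for the gradient of solutions of second order elliptic divergence equations*, Ann. Scuola Norm. Sup. Pisa 17 (1963).

[MS] M. Mars, A. Soria, *The asymptotic behaviour of the Hawking energy along null asymptotically flat hypersurfaces*, arXiv:1506.01545.

[OA] OpenAI, *Area-controlled end replacement and the Bondi Penrose inequality in the CKS class*, preprint, 2026.

[Ro] H. Roesch, *Proof of a null Penrose conjecture using a new quasi-local mass*, arXiv:1609.02875.

[St] E. M. Stein, *Editor's note: the differentiability of functions in $\mathbb R^n$*, Ann. of Math. 113 (1981).

[Ta] J. Tafel, *On the energy of a null cone*, Class. Quantum Grav. 31 (2014), 235011.
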